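\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
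\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ui}{u^{\mathrm{inc}}}
\newcommand{\ut}{u^{\mathrm{tot}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rea}{Re}

\title{Optimal Convergence Rates for Integral Equation\\ Methods on Multifractal Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small Chandler-Wilde, Claret, Hewett, Rozanova-Pierrat and Sadeghi (arXiv:2605.19540) have shown that a piecewise-constant Galerkin method for sound-soft scattering converges on any finite union of $d$-sets in $\R^n$ with $d>n-2$. For disjoint unions of certain self-similar sets they obtain a rate, with an unquantified exponent. We prove rates for all finite unions, overlapping or not, and study the best rate attainable with $N$ unknowns by local mesh refinement. In the plane we give an adaptive algorithm whose meshes, which do not depend on the wavenumber or the incident field, yield the error $O(N^{-1/2})$ in the density and $O(N^{-1})$ in the field. This holds also for every doubling measure on a uniformly perfect set. If the $d$-sets have dimensions greater than one, as for the Koch snowflake, the best possible error in the density is of exact order $N^{-1/2}$. For $n\geq3$ the same algorithm attains every rate below an exponent $s_*$ determined by harmonic measure. If harmonic measure is singular, which is automatic when the dimensions exceed $n-1$, then $s_*$ is the optimal exponent for almost every incident plane wave. Unlike the planar exponent, it can be arbitrarily small for $d$-sets of a given dimension.
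\end{quote}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the accuracy that Galerkin integral equation methods can achieve, with a given number of unknowns, for scattering by a fractal obstacle. Let $n\geq2$ and $k>0$, and let $O\subset\R^n$ be a non-empty compact set whose complement $\Omega$ is connected. An {\em incident field} $\ui$ is a solution of
\begin{equation}\label{eq:he}
\Delta u+k^2u=0
\end{equation}
in a neighbourhood of $O$. The sound-soft scattering problem asks for the outgoing solution $u$ of \eqref{eq:he} in $\Omega$ for which $\ut:=\ui+u$ vanishes on $\partial\Omega$, in the $H^1_0$ sense.

Caetano et al.~\cite{C25} choose a compact set $\Gamma$ with $\partial O\subset\Gamma\subset O$ and write $u=\cA\phi$, where $\cA$ is convolution with the outgoing fundamental solution $\Phi$ of \eqref{eq:he}. The density $\phi$ lies in $H^{-1}_\Gamma:=\{\psi\in H^{-1}(\R^n):\supp\psi\subset\Gamma\}$ and solves an equation of the first kind. If $\Gamma$ is the support of a suitable measure $\mu$, one computes Galerkin approximations of the form $f\mu$, with $f$ constant on each element of a mesh of $\Gamma$. This method was analysed in \cite{C24,C25} for a single $d$-set carrying Hausdorff measure. Recently Chandler-Wilde et al.~\cite{CW}, using \cite{Hinz}, proved that it converges whenever $\Gamma$ is a finite union of $d$-sets with dimensions in $(n-2,n]$.

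Much less is known about rates. The error bound \cite[Thm.~4.17]{CW} assumes that the $d$-sets are pairwise disjoint, that each is the attractor of an iterated function system (IFS) and is either a disjoint attractor or flat, and that $k^2$ avoids certain additional spectra. The bound is a sum of powers of the mesh widths, with small positive exponents that come from a perturbation theorem and are not quantified. For a single attractor $\Gamma=\partial O$, the regularity hypothesis \cite[Hyp.~3.21]{C25} would lead, on quasi-uniform meshes with $N$ elements, to the error $O(N^{-s})$ for every $s$ less than
\begin{equation}\label{eq:vs}
\varsigma(d):=\frac12-\frac{n-2}{2d}.
\end{equation}

Our purpose is to remove these restrictions and to find the best rate in terms of $N$. We consider the meshes obtained by arbitrary local refinement in a dyadic-type hierarchy of cells, of which the self-similar meshes of \cite{C25,CW} are examples. For every finite union of $d$-sets, and every $k$ at which the integral equation is uniquely solvable, we prove the following.
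\begin{enumerate}
\item[(i)] The Galerkin method converges at an algebraic rate in the mesh width, on completely arbitrary meshes (Corollary \ref{cor:any}).
\item[(ii)] If $n=2$, an adaptive algorithm produces meshes, independent of $k$ and $\ui$, on which the error is $O(N^{-1/2})$ in the density and $O(N^{-1})$ in the scattered field and the far field (Theorem \ref{thm:upper}).
\item[(iii)] If $n=2$, all the dimensions exceed one, and $\phi\neq0$, then no locally refined mesh with $N$ elements gives an error in the density below $cN^{-1/2}$. Whenever harmonic measure is singular with respect to $\mu$, the exponent $1/2$ cannot be increased (Theorem \ref{thm:low2}).
\item[(iv)] If $n\geq3$, the algorithm gives the errors $O(N^{-s})$ and $O(N^{-2s})$ for every $s$ less than the number $s_*>0$ defined in \eqref{eq:sstar}. If harmonic measure is singular with respect to $\mu$, and in particular if all the dimensions exceed $n-1$, then $s_*$ is the optimal exponent for almost every plane wave (Theorem \ref{thm:low3}). It has no positive lower bound in terms of $n$ and $d$ (Proposition \ref{prop:ex}).
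\end{enumerate}
Statements (i) and (ii) hold for a larger class of measures, which includes measures of continuously varying dimension and, in the plane, every doubling measure on a uniformly perfect compact set. Our analysis, like that of \cite{CW}, assumes exact integration. For $n\geq3$ we do not decide what happens at the endpoint $s=s_*$.

Adaptive boundary element methods on polyhedral or smooth boundaries are known to converge at the best rate available for the error estimator \cite{FKMP,Gan}; see also \cite{BFPP}. Those results do not apply to fractals, nor do they say what the best rate is. Rates for the related problem of a penetrable fractal inhomogeneity are obtained in \cite{BHG}. Several of our tools are borrowed. The marking step and its analysis follow D\"orfler \cite{Dor} and Stevenson \cite{Ste}. Partitions adapted to a measure go back to Birman and Solomjak \cite{BS}, and their description by a critical exponent like \eqref{eq:sstar} is developed by Kesseb\"ohmer and Niemann \cite{KN}. The passage from inverse estimates to lower bounds is standard in nonlinear approximation \cite{DeV}. In \S\ref{sec:rigid} we adapt the touching-ball and compactness arguments of Azzam \cite{Azz}.

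The paper is arranged as follows. In \S\ref{sec:IE} we recall the operator equation and the Galerkin method and specify our measures and meshes. In \S\ref{sec:hm} we show that $\phi$ is a measure, controlled by harmonic measure. We prove the upper bounds in \S\ref{sec:rates} and the lower bounds in \S\ref{sec:opt}. Three lemmas on Sobolev functions are placed in the appendix.

{\bf Notations.} $B_r(x)$ is the closed ball of radius $r$ about $x$, $KB$ is the concentric dilate of a ball $B$ by the factor $K$, and $|G|$ is the Lebesgue measure of $G$. We write $\|\cdot\|$ for the norm of $H^{-1}(\R^n)$, $\int w\rd\psi$ for the bilinear pairing of a function with a distribution, and ``q.e.'' for ``outside a set of zero capacity''. For a measure $\psi$ and a ball $B$ of radius $r$,
$$
\|\psi\|_B:=\sup\Big\{\Big|\int g\rd\psi\Big|:\ \supp g\subset B,\ \mathrm{Lip}(g)\leq1/r\Big\}\leq|\psi|(B).
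$$
Positive constants $c,C$ may depend on the geometry, on $k$, and on fixed parameters, but not on the mesh. We write $X\asymp Y$ if $cY\leq X\leq CY$.

\section{The operator equation and the Galerkin method}\label{sec:IE}

In this section we collect what we need from \cite{C25,CW} and state our assumptions. The bilinear form $b(\varphi,\psi):=\int\cA\varphi\rd\psi$ is bounded and symmetric on $H^{-1}_\Gamma$, and $b(\varphi,\bar\psi)$ is the sum of a coercive and a compact form \cite[Prop.~2.3]{CW}. The operator equation for $\phi\in H^{-1}_\Gamma$ is
\begin{equation}\label{eq:ie}
b(\phi,\psi)=-\int\ui\rd\psi,\qquad\psi\in H^{-1}_\Gamma.
\end{equation}
The associated operator is invertible if and only if $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $O\setminus\Gamma$ \cite[Thm.~2.4]{CW}. We assume this throughout; it holds for all $k>0$ if $\Gamma=O$. We call $\phi$ the {\em density} of $\ui$. By \cite[Prop.~2.1]{CW}, $\ut=\ui+\cA\phi$ vanishes q.e.\ on $O$, and $(\Delta+k^2)\ut=-\phi$ near $O$. Up to a constant factor, the far-field pattern is $u^\infty(\xi):=\int\re^{-\ri k\xi\cdot y}\rd\phi(y)$, $\xi\in\Sp$.

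\subsection{Measures, cells and meshes}\label{sec:cells}

The following assumption is in force for the rest of the paper.

\begin{assumption}\label{ass:A}
$\Gamma$ is the support of $\mu=\mu_1+\dots+\mu_J$, where the $\mu_j$ are mutually singular, non-zero Radon measures with supports $\Gamma_j$, and, for some $D\geq d>n-2$,
\begin{equation}\label{eq:doub}
c\Big(\frac rR\Big)^D\leq\frac{\mu_j(B_r(x))}{\mu_j(B_R(x))}\leq C\Big(\frac rR\Big)^d,\qquad x\in\Gamma_j,\quad0<r\leq R\leq1.
\end{equation}
\end{assumption}

The sets $\Gamma_j$ may intersect in any way. With other constants, \eqref{eq:doub} holds on any bounded range of radii, and all radii below are understood to lie in such a range. Condition \eqref{eq:doub} holds if $\mu_j(B_r(x))\asymp r^{d(x)}$ with $d\leq d(x)\leq D$. If $n=2$ it holds for every doubling measure on a uniformly perfect compact set, for instance on a non-degenerate continuum, and every such set supports a doubling measure \cite[Ch.~13]{Hei}. For the lower bounds we will need the following special case.

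\begin{assumption}\label{ass:B}
There are $n-2<d_1<\dots<d_J\leq n$ such that $\mu_j(B_r(x))\asymp r^{d_j}$ for $x\in\Gamma_j$ and $0<r\leq1$. (Thus $\Gamma_j$ is a $d_j$-set.)
\end{assumption}

Every measure $\sum_ja_j\cH^{d_j}|_{\Gamma_j}$ on a finite union of $d$-sets, as in \cite[Thm.~3.5]{CW}, satisfies both assumptions once terms of equal dimension have been collected.

Choose disjoint Borel sets $X_j\subset\Gamma_j$ with $\mu_j=\mu|_{X_j}$. A {\em cell system} consists, for each $j$, of nested finite partitions $\cQ^j_0,\cQ^j_1,\dots$ of $X_j$ into Borel sets, up to $\mu$-null sets, with the following property. For some $c_0\in(0,1)$, each {\em cell} $Q\in\cQ^j_m$ has a centre $x_Q\in\Gamma_j$ such that
\begin{equation}\label{eq:cell}
Q\subset B_Q:=B_{\ell_Q}(x_Q)\quad\mbox{and}\quad\mu_j(c_0B_Q\setminus Q)=0,\qquad\mbox{where }\ell_Q:=2^{-m}.
\end{equation}
We call $m$ the {\em level} of $Q$, regard cells of different levels as different, and put $\cQ_m:=\bigcup_j\cQ_m^j$. Cell systems always exist: take the cubes of Christ \cite{Chr}, repeating generations as necessary. If $\Gamma_j$ is an IFS attractor satisfying the open set condition, with its Hausdorff measure, one may instead use the self-similar meshes of \cite[\S4.4]{CW}; then \eqref{eq:cell} holds because the open set can be chosen to meet the attractor \cite{Sch}. We fix an arbitrary cell system.

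As in \cite{CW}, a {\em mesh} $\tau$ is a finite partition of $\Gamma$, up to null sets, into sets of positive $\mu$-measure. Let $h_\tau$ be the largest diameter of its elements, and set
$$
\mu_T:=\frac{\mu|_T}{\mu(T)},\qquad V_\tau:=\mathrm{span}\{\mu_T:T\in\tau\},\qquad e_\tau(\psi):=\min_{\psi_\tau\in V_\tau}\|\psi-\psi_\tau\|.
$$
A {\em cell mesh} is a mesh obtained from $\cQ_0$ by replacing a cell by its children finitely many times. No grading condition is imposed. The best error with $N$ unknowns is
$$
E_N(\psi):=\inf\{e_\tau(\psi):\tau\mbox{ is a cell mesh with }\#\tau\leq N\},
$$
with $E_N(\psi):=\|\psi\|$ if $N<\#\cQ_0$.

We record some consequences of \eqref{eq:doub} and \eqref{eq:cell}. The centre of every descendant of $Q$ lies in $B_Q$. Essentially disjoint cells $T,T'$ of the same $X_j$ satisfy $|x_T-x_{T'}|\geq c_0\max(\ell_T,\ell_{T'})$, so for any cell mesh $\tau$ the balls $\frac13c_0B_T$, $T\in\tau$, have overlap at most $J$. In particular, for fixed $K$ the balls $KB_Q$, $Q\in\cQ_m$, have bounded overlap. Each cell has boundedly many children, each of measure comparable to its own. Finally,
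\begin{equation}\label{eq:muQ}
\mu_Q(B_t(y))\leq C(t/\ell_Q)^d,\qquad y\in\R^n,\quad t>0,
\end{equation}
and the same bound holds for the normalised restriction of $\mu_j$ to a ball centred on $\Gamma_j$.

\subsection{The Galerkin method}

The Galerkin solution $\phi_\tau\in V_\tau$ satisfies \eqref{eq:ie} for all $\psi\in V_\tau$. We write $u_\tau:=\cA\phi_\tau$, and $u_\tau^\infty$ for its far-field pattern.

\begin{proposition}\label{prop:GM}
There is $h_0>0$ such that, for every mesh with $h_\tau\leq h_0$, the Galerkin solution exists, is unique, and satisfies
\begin{equation}\label{eq:qo}
\|\phi-\phi_\tau\|\leq Ce_\tau(\phi),\qquad\Big|\int u'\rd(\phi-\phi_\tau)\Big|\leq Ce_\tau(\phi)e_\tau(\phi'),
\end{equation}
where $u'$ is any incident field and $\phi'$ is its density. If $\ui(x)=\re^{\ri k\theta\cdot x}$ with $\theta\in\Sp$, then also
\begin{equation}\label{eq:ff}
\|u^\infty-u_\tau^\infty\|_{L^\infty(\Sp)}\geq c\|\phi-\phi_\tau\|^2.
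\end{equation}
\end{proposition}
\begin{proof}
Since $\mu(B_r(x))\leq Cr^d$, the trace from $H^1(\R^n)$ to $L^2(\Gamma,\mu)$ is continuous \cite[Thm.~3.3]{CW}, so that $V_\tau\subset H^{-1}_\Gamma$. By Lemma \ref{lem:qe} and \cite[Prop.~4.1, Cor.~4.2]{CW}, along every sequence of meshes with $h_\tau\to0$ we have $e_\tau(\psi)\to0$ for all $\psi\in H^{-1}_\Gamma$, and the method is eventually well-defined and quasi-optimal. As the sequence is arbitrary, the first bound in \eqref{eq:qo} follows. Put $e:=\phi-\phi_\tau$. Galerkin orthogonality gives $|b(\psi,e)|\leq Ce_\tau(\psi)\|e\|$ for all $\psi\in H^{-1}_\Gamma$, and $\psi=\phi'$ gives the second bound.

The same inequality shows that $e/\|e\|$, when defined, tends weakly to zero as $h_\tau\to0$. The compact part of the form is therefore negligible, and for small $h_0$
$$
c\|e\|^2\leq|b(e,\bar e)|=|b(e,\bar\phi)|=\Big|\int\cA\bar\phi\rd e\Big|.
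$$
Now $\overline{\cA\phi}(x)=-\re^{-\ri k\theta\cdot x}$ q.e.\ on $\Gamma$. Also $\mathrm{Im}\,\Phi(x,y)$ is a constant multiple of $\int_{\Sp}\re^{-\ri k\xi\cdot(x-y)}\rd\xi$, so $\cA\bar\phi(x)-\overline{\cA\phi}(x)$ is a constant multiple of $\int_{\Sp}\re^{-\ri k\xi\cdot x}\,\overline{u^\infty(\xi)}\rd\xi$. Integrating these two expressions against $e$ gives \eqref{eq:ff}.
\end{proof}

\section{The solution and harmonic measure}\label{sec:hm}

In this section we compare the density with harmonic measure; see \cite{Lan} for the classical potential theory that we use. Let $\Phi_0$ be the fundamental solution of $-\Delta$, and let $\cE(\psi):=\iint\Phi_0(x,y)\rd\psi(x)\rd\psi(y)$. Let $\omega$ be the equilibrium measure of $O$, the probability measure on $O$ that minimises $\cE$. It is the normalised harmonic measure of $\Omega$ with pole at infinity, and it belongs to $H^{-1}_{\partial O}$. The function
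$$
v:=\cE(\omega)-\int\Phi_0(\cdot,y)\rd\omega(y)
$$
is non-negative, subharmonic and locally in $H^1$, with $\Delta v=\omega$. It is positive in $\Omega$, and it vanishes in the interior of $O$ and q.e.\ on $O$, hence $\mu$-a.e. Put $\Theta(x,r):=r^{2-n}\omega(B_r(x))$.

Estimates like the following are well known under a capacity density condition (see \cite[\S2]{Azz} and the references there). We include a short proof.

\begin{lemma}\label{lem:hm}
There is $\alpha>0$ such that, for $x\in\Gamma$ and $r\leq R$,
\begin{equation}\label{eq:hm}
\Theta(x,r)+\sup_{B_{r/2}(x)}v\leq C(r/R)^\alpha\,\Theta(x,R).
\end{equation}
In particular $v$ is continuous and $\{v=0\}=O$.
\end{lemma}
\begin{proof}
Let $x\in\Gamma_j$, and let $\fm(r)$ be the mean of $v$ over $\partial B_r(x)$. In the open ball of radius $R$ about $x$, with Green function $g$, we have $v=H-\int g(\cdot,z)\rd\omega(z)$, where $H\geq v\geq0$ is harmonic and $H(x)=\fm(R)$. Let $\nu$ be the normalised restriction of $\mu_j$ to $B_{R/2}(x)$. By \eqref{eq:muQ} and $d>n-2$, we have $\int g(y,z)\rd\nu(y)\leq CR^{2-n}$ for all $z$. Since $\int v\rd\nu=0$, Harnack's inequality gives
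\begin{equation}\label{eq:PJ}
\sup_{B_{R/2}(x)}v\leq C\fm(R)\leq C\int H\rd\nu\leq C\Theta(x,R).
\end{equation}
Jensen's formula states that $\fm(R)-\fm(r)=c_n\int_r^R\Theta(x,t)\,t^{-1}\rd t$. Hence \eqref{eq:PJ} gives $t\fm'(t)\geq\alpha\fm(t)$ for a.e.\ $t$, with some $\alpha>0$, and so $\fm(r)\leq(r/R)^\alpha\fm(R)$. Jensen's formula also gives, for any centre $x\in\R^n$,
\begin{equation}\label{eq:Jen}
\Theta(x,r)\leq C_n\fm(2r).
\end{equation}
These bounds prove \eqref{eq:hm} for $r\leq R/2$, and for $r>R/2$ it is immediate from \eqref{eq:PJ}.
\end{proof}

We call $\eps$ {\em admissible} if $0<\eps\leq1/2$, or if $n=2$ and $\eps=0$.

\begin{proposition}\label{prop:dom}
There is a positive measure $\omega_k$ on $\partial O$ with the following properties.
\begin{enumerate}
\item[(a)] $\omega\leq\omega_k\ll\omega$, and $r^{2-n}\omega_k(B_r(x))\leq C_\eps\Theta(x,4r)^{1-\eps}$ for $x\in\Gamma$ and admissible $\eps$.
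\item[(b)] If $\ui$ satisfies \eqref{eq:he} in a bounded open set $W\supset O$, then its density is a complex measure, with $|\phi|\leq C_W\|\ui\|_{L^2(W)}\,\omega_k$.
\item[(c)] The density of some finite linear combination of plane waves satisfies $\rea\phi\geq\omega/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U_t:=\{v<t\}$ and $G_t:=U_t\setminus O$. As $t\downarrow0$, the sets $\overline{U_t}$ shrink to $O$ and $|G_t|\to0$. Let $\cG_t$ be the inverse of the Dirichlet Laplacian $-\Delta$ in $G_t$, with solutions extended by zero. It preserves positivity, and its norm on $L^\infty$ is at most $C|G_t|^{2/n}$. We use the maximum principle in its weak form, with boundary inequalities holding q.e.

We will also use the following observation:
\begin{equation}\label{eq:P}
\left.\begin{array}{l}0\leq z\in H^1(U_t),\quad z=0\mbox{ q.e.\ on }O,\\ 0\leq F\in L^2(U_t),\quad-\Delta z=F\mbox{ in }G_t\end{array}\right\}\quad\Longrightarrow\quad\Delta z+F\geq0\mbox{ in }U_t.
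\end{equation}
Indeed, for $0\leq\chi\in C_0^\infty(U_t)$, testing with $\chi\min(z/\delta,1)\in H^1_0(G_t)$ gives $\int\min(z/\delta,1)\nabla z\cdot\nabla\chi\leq\int F\chi$, and we let $\delta\to0$.

Fix $t_0$ so small that $k^2\cG_{t_0}$ has norm at most $1/2$ on $L^\infty$. In $U_{t_0}$ define
$$
w:=\sum_{i\geq0}(k^2\cG_{t_0})^iv,\qquad\omega_k:=(\Delta+k^2)w.
$$
Then $w=v+k^2\cG_{t_0}w$ is bounded and in $H^1(U_{t_0})$, vanishes q.e.\ on $O$, and solves \eqref{eq:he} in $G_{t_0}$. Thus $\omega_k\in H^{-1}_{\partial O}$. Also $w\geq v$.

(a) Put $t_i:=2^{-i}t_0$, $F_i:=k^2w\mathbf 1_{\{t_{i+1}\leq v<t_i\}}$ and $z_i:=\cG_{t_0}F_i$. Then $\omega_k-\omega=\sum_i\nu_i$, where $\nu_i:=\Delta z_i+F_i$ is a positive measure on $\partial O$ by \eqref{eq:P}. In $G_{t_{i+1}}$ the function $z_i$ is bounded and harmonic, so $z_i\leq C_iv$ there. Applying \eqref{eq:P} to $C_iv-z_i$ gives $\nu_i\leq C_i\omega$. Hence $\omega\leq\omega_k\ll\omega$.

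We next show that $w\leq C_\eps v^{1-\eps}$. Let $M(t):=\sup_{G_t}w$ for $t<t_0$. By the maximum principle, $w\leq M(t)v/t+k^2\cG_tw$ in $G_t$, so that
$$
M(t/2)\leq\big(\tfrac12+Ck^2|G_t|^{2/n}\big)M(t).
$$
Iteration gives $M(t)\leq C_\eps t^{1-\eps}$ for every $\eps>0$, as required. For $n=2$ and $\eps=0$ we use the theorem of Cranston and McConnell \cite{CM}: if $H$ is positive and harmonic in a plane domain $G$ with Green operator $\cG$, then $\cG H\leq C|G|H$, with an absolute constant. Applied in each component of $G_{t_0}$, it gives $k^2\cG_{t_0}v\leq v/2$ if $t_0$ was chosen small enough, and then $w\leq2v$.

Testing $\omega_k$ with a cut-off function for $B_r(x)$, multiplied by a fixed cut-off function for $O$ in $U_{t_0}$, gives $\omega_k(B_r(x))\leq Cr^{n-2}\sup\{w(y):y\in U_{t_0}\cap B_{2r}(x)\}$. Now (a) follows from \eqref{eq:PJ}.

(b) Choose $t<t_0$ such that $\overline{U_t}\subset W$ and $k^2$ is less than the first Dirichlet eigenvalue of $G_t$. Put $M:=t^{-1}\max_{\partial U_t}|\ut|$. Interior estimates and the well-posedness of \eqref{eq:ie} give $M\leq C_W\|\ui\|_{L^2(W)}$. For $\zeta\in\C$ with $|\zeta|=1$, the function $z:=Mw-\rea(\zeta\ut)$ solves \eqref{eq:he} in $G_t$ and is non-negative q.e.\ on $\partial G_t$, hence in $G_t$. By \eqref{eq:P} with $F=k^2z$, we have $M\omega_k+\rea(\zeta\phi)\geq0$. As $\zeta$ is arbitrary, $\phi$ is a measure and $|\phi|\leq M\omega_k$.

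(c) The function $u^0:=-w-\cA\omega_k$ solves \eqref{eq:he} in $U_{t_0}$, and its density is $\omega_k$. Since $\Omega$ is connected, $O$ has a compact neighbourhood $K\subset U_{t_0}$ with connected complement. Suppose that $F\in L^2(K)$ annihilates every plane wave. Then $\cA F$ has zero far field, so it vanishes outside $K$ by Rellich's lemma and unique continuation. Therefore $\int Fu^0=-\int u^0(\Delta+k^2)\cA F=0$. Thus $u^0$ lies in the closed span of the plane waves in $L^2(K)$. By (b), the density of some finite combination satisfies $|\phi-\omega_k|\leq\omega_k/2$, and (c) follows.
\end{proof}

\section{Convergence rates}\label{sec:rates}

In this section we bound the best approximation error in terms of the harmonic measures of the elements, and then construct meshes that make this bound small.

\subsection{A best approximation estimate}

For a cell $Q$ let $g_Q(y):=\min\{1,(3-|y-x_Q|/\ell_Q)_+\}$, so that $\mathbf 1_{2B_Q}\leq g_Q\leq\mathbf 1_{3B_Q}$. For a cell $Q$ and a set $\cS$ of cells, define
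$$
\eta(Q):=\ell_Q^{1-n/2}\int g_Q\rd\omega,\qquad\eta(\cS):=\Big(\sum_{Q\in\cS}\eta(Q)^2\Big)^{1/2}.
$$
If $\tau$ is a cell mesh, the closed balls $B_T$, $T\in\tau$, cover $\Gamma$. We can therefore partition $\Gamma$ exactly into Borel sets $\widehat T\subset B_T$, $T\in\tau$. For a measure $\psi$ on $\Gamma$ we put $\Pi_\tau\psi:=\sum_{T\in\tau}\psi(\widehat T)\mu_T\in V_\tau$. Throughout this section $W$ is as in Proposition \ref{prop:dom}(b).

\begin{proposition}\label{prop:app}
For every cell mesh $\tau$ and admissible $\eps$,
$$
\|\omega-\Pi_\tau\omega\|\leq C\eta(\tau),\qquad\|\phi-\Pi_\tau\phi\|\leq C_\eps(\#\tau)^{\eps/2}\eta(\tau)^{1-\eps}\|\ui\|_{L^2(W)}.
$$
\end{proposition}
\begin{proof}
We may assume that $|\phi|\leq\omega_k$. Put $\beta:=n-2+\alpha(1-\eps)$ and $M_T:=\ell_T^{n-2}(\ell_T^{2-n}\omega(2B_T))^{1-\eps}$. Then
$$
|\phi|(\widehat T\cap B_t(y))\leq CM_T(t/\ell_T)^\beta.
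$$
For $y\in\widehat T$ and $t\leq\ell_T/4$ this follows from Proposition \ref{prop:dom}(a) and \eqref{eq:hm} with $R=\ell_T$. It follows for all $y$ and $t$ by covering.

Let $z\in C_0^\infty(\R^n)$, and let $z_T$ be its mean over $B_T$. By \eqref{eq:muQ} and Lemmas \ref{lem:poi} and \ref{lem:pack}, for some $p<2$,
\begin{align*}
\Big|\int z\rd(\phi-\Pi_\tau\phi)\Big|&\leq\sum_{T\in\tau}\Big(\int_{\widehat T}|z-z_T|\rd|\phi|+|\phi|(\widehat T)\int|z-z_T|\rd\mu_T\Big)\\
&\leq C\sum_{T\in\tau}M_T\ell_T\Big(\frac1{|B_T|}\int_{B_T}|\nabla z|^p\Big)^{1/p}\leq C\Big(\sum_{T\in\tau}\ell_T^{2-n}M_T^2\Big)^{1/2}\|\nabla z\|_{L^2}.
\end{align*}
Since $\ell_T\leq1$, we have $\ell_T^{1-n/2}M_T\leq\eta(T)^{1-\eps}$, and H\"older's inequality gives the second estimate. The first is proved in the same way with $\eps=0$, using \eqref{eq:hm} alone.
\end{proof}

\begin{lemma}\label{lem:red}
If $\cS$ is the set of descendants of a cell $T$ that lie $L\geq2$ levels below it, then $\eta(\cS)^2\leq C2^{-L\alpha}\eta(T)^2$.
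\end{lemma}
\begin{proof}
For $Q\in\cS$ we have $3B_Q\subset B_{\ell_T}(x_Q)\subset2B_T$. Thus \eqref{eq:hm} gives $\ell_Q^{2-n}\omega(3B_Q)\leq C2^{-L\alpha}\ell_T^{2-n}\omega(2B_T)$, and bounded overlap gives $\sum_{Q\in\cS}\omega(3B_Q)\leq C\omega(2B_T)$. Multiply these two bounds.
\end{proof}

These results already give a rate without the geometric and spectral hypotheses of \cite[Thm.~4.17]{CW}, and without any condition on the mesh.

\begin{corollary}\label{cor:any}
There is $t>0$, independent of $k$, such that for every mesh with $h_\tau\leq h_0$ and every $x\in\Omega$,
$$
\|\phi-\phi_\tau\|\leq Ch_\tau^t\|\ui\|_{L^2(W)},\qquad|u(x)-u_\tau(x)|\leq C_xh_\tau^{2t}\|\ui\|_{L^2(W)}.
$$
\end{corollary}
\begin{proof}
Normalise so that $\|\ui\|_{L^2(W)}=1$, and write $\Pi_{\cQ_m}\phi=f\mu$. We have $\#\cQ_m\leq C2^{mn}$ and $\eta(\cQ_m)\leq C2^{-m\alpha/2}$, so Proposition \ref{prop:app} with small $\eps$ gives $\|\phi-f\mu\|\leq C2^{-m\alpha/4}$. Also $\|f\|_{L^2(\mu)}\leq C2^{mD/2}$, by \eqref{eq:doub}.

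Let $P$ be the orthogonal projection of $L^2(\mu)$ onto the piecewise constants on $\tau$, and put $\gamma:=(d+2-n)/2$. Assign each element to a cube that it meets in a grid of width $h_\tau$. The second inequality of Lemma \ref{lem:poi}, applied on a ball of radius $Ch_\tau$ about each cube, gives $\|z-Pz\|_{L^2(\mu)}\leq Ch_\tau^\gamma\|\nabla z\|_{L^2}$. By duality,
\begin{equation}\label{eq:proj}
\|(f-Pf)\mu\|\leq Ch_\tau^\gamma\|f\|_{L^2(\mu)}.
\end{equation}
Choosing $2^{-mD}\asymp h_\tau^\gamma$ gives $e_\tau(\phi)\leq Ch_\tau^t$ for some $t>0$. Now apply \eqref{eq:qo}, with $u'=\Phi(x,\cdot)$.
\end{proof}

\subsection{The critical exponent}

Let $\cD_m$ be the set of half-open dyadic cubes of side $2^{-m}$ in $\R^n$. For $0\leq s\leq1/2$ define $q=q(s)\in[1,2]$ by $1/q=s+1/2$, and set
\begin{equation}\label{eq:sstar}
S_m(s):=\sum_{I\in\cD_m}\big(2^{m(n-2)/2}\omega(I)\big)^{q(s)},\qquad s_*:=\sup\Big\{s\in[0,\tfrac12]:\sum_{m\geq0}S_m(s)<\infty\Big\}.
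\end{equation}
This number depends only on $O$. Since the spaces $\ell^q$ are nested, the series converges for every $s<s_*$. By \eqref{eq:hm}, $\omega(I)\leq C2^{-m(n-2+\alpha)}$, and hence $s_*\geq\varsigma(n-2+\alpha)>0$. In particular, $s_*=1/2$ if $n=2$. In the other direction, if at most $C2^{m\delta}$ cubes of $\cD_m$ together have harmonic measure at least $a$, then H\"older's inequality gives
\begin{equation}\label{eq:Slow}
S_m(s)^{1/q}\geq c\,a\,2^{m\delta(s-\varsigma(\delta))}.
\end{equation}
Taking $\delta=n$ shows that $s_*\leq1/n$.

The next lemma includes the endpoint $s=1/2$ in the plane, although the series in \eqref{eq:sstar} diverges there.

\begin{lemma}\label{lem:count}
Let $s=1/2$ if $n=2$, and $0<s<s_*$ if $n\geq3$. Then, for $\lambda>0$,
\begin{equation}\label{eq:count}
\sum_{m\geq0}\#\{I\in\cD_m:2^{m(n-2)/2}\omega(I)>\lambda\}\leq C\lambda^{-q(s)}.
\end{equation}
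Consequently, the $i$th largest of the numbers $\eta(Q)$, taken over all cells, is at most $Ci^{-s-1/2}$.
\end{lemma}
\begin{proof}
For $n\geq3$, \eqref{eq:count} is Chebyshev's inequality. Let $n=2$, and put
$$
\cD_m^\lambda:=\{I\in\cD_m:\omega(I)>\lambda\},\qquad A_m:=\sum_{I\in\cD_m^\lambda}\omega(I)^{1/2},\qquad a_m(y):=\omega(B_{2^{1-m}}(y)).
$$
Let $I^*$ be the $5\times5$ block of squares centred on $I$, so that $\omega(I)\leq a_m(y)\leq\omega(I^*)$ for $y\in I$. If $I\in\cD_m^\lambda$, the heaviest square in $I^*$ is also in $\cD_m^\lambda$. Hence $\sum_{I\in\cD_m^\lambda}\omega(I^*)^{1/2}\leq CA_m$, and the Cauchy--Schwarz inequality gives
$$
A_m^2\leq CA_m\sum_{I\in\cD_m^\lambda}\frac{\omega(I)}{\omega(I^*)^{1/2}}\leq CA_m\int_{\{a_m>\lambda\}}a_m^{-1/2}\rd\omega.
$$
If $y\in\Gamma$ and $m_1$ is the last level with $a_{m_1}(y)>\lambda$, then $a_m(y)\geq c2^{\alpha(m_1-m)}\lambda$ for $m\leq m_1$, by \eqref{eq:hm}. Summing under the integral gives $\sum_mA_m\leq C\lambda^{-1/2}$. Since $\#\cD_m^\lambda\leq\lambda^{-1/2}A_m$, this proves \eqref{eq:count}.

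For the last claim, if $Q\in\cQ_m$ then $\eta(Q)\leq C2^{m(n-2)/2}\omega(I)$, where $I\in\cD_m$ is the heaviest cube meeting $3B_Q$. Each $I$ arises in this way from boundedly many cells.
\end{proof}

\subsection{An adaptive algorithm}

The numbers $\eta(Q)$ involve the unknown measure $\omega$. The following algorithm replaces it by the solution of a discrete electrostatic problem.

\begin{algorithm}\label{alg}
Fix an integer $L\geq2$ and set $\tau_0:=\cQ_0$. For $i=0,1,\dots$:
\begin{enumerate}
\item Let $\tau_i'$ be obtained by refining every cell of $\tau_i$ by $L$ levels. Find the minimiser $\psi_i$ of $\cE$ among the real elements of $V_{\tau_i'}$ of total mass one.
\item For $T\in\tau_i$ compute $\tilde\eta(T):=\ell_T^{1-n/2}|\int g_T\rd\psi_i|$. For $\cS\subset\tau_i$ put $\tilde\eta(\cS)^2:=\sum_{T\in\cS}\tilde\eta(T)^2$.
\item Choose $\cM_i\subset\tau_i$ of least cardinality with $\tilde\eta(\cM_i)\geq\frac12\tilde\eta(\tau_i)$. Refine each cell of $\cM_i$ by $L$ levels to obtain $\tau_{i+1}$.
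\item Output the coarsest common refinement $\hat\tau_i$ of $\tau_i$ and $\cQ_m$, where $m$ is the largest level with $\#\cQ_m\leq\#\tau_i$.
\end{enumerate}
\end{algorithm}

Step 1 is one linear system of size $O(\#\tau_i)$. Step 4 serves only to make the mesh width tend to zero, as Proposition \ref{prop:GM} requires. Neither $k$, nor $\ui$, nor $s_*$ enters the algorithm. Our main upper bound is as follows.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{ass:A} hold. There is $L_0$, depending only on $O$, $\mu$ and the cell system, such that the following holds for each $L\geq L_0$. The numbers $N_i:=\#\hat\tau_i$ tend to infinity, with $N_{i+1}\leq CN_i$. Let
$$
s=\tfrac12\quad\mbox{if }n=2,\qquad0<s<s_*\quad\mbox{if }n\geq3.
$$
Then, for all sufficiently large $i$, the Galerkin equations on $\tau=\hat\tau_i$ are uniquely solvable, and for every incident field and every $x\in\Omega$,
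\begin{align*}
\|\phi-\phi_\tau\|&\leq CN_i^{-s}\|\ui\|_{L^2(W)},\\
|u(x)-u_\tau(x)|+\|u^\infty-u^\infty_\tau\|_{L^\infty(\Sp)}&\leq C_xN_i^{-2s}\|\ui\|_{L^2(W)}.
\end{align*}
In particular, $E_N(\phi)=O(N^{-s})$.
\end{theorem}
\begin{proof}
If $\psi\in V_{\tau_i'}$ is real with mass one, then $\cE(\psi)=\cE(\omega)+\cE(\psi-\omega)$, because $v=0$ on $\Gamma$. The measure $\nu:=\psi-\omega$ has mass zero and is supported in $\Gamma$, so $|\hat\nu(\xi)|\leq C|\xi|\,\|\nu\|$ for $|\xi|\leq1$. Hence $\cE(\nu)=\int|\hat\nu(\xi)|^2|\xi|^{-2}\rd\xi\asymp\|\nu\|^2$. Thus $\psi_i$ is well-defined, and $\|\omega-\psi_i\|\leq C\|\omega-\Pi_{\tau_i'}\omega\|$.

Write $\eta_i:=\eta(\tau_i)$. Lemma \ref{lem:pack}, Proposition \ref{prop:app} and Lemma \ref{lem:red} give
$$
\sum_{T\in\tau_i}|\tilde\eta(T)-\eta(T)|^2\leq C\|\omega-\psi_i\|^2\leq C\eta(\tau_i')^2\leq C2^{-L\alpha}\eta_i^2.
$$
Choose $L_0$ so that, for $L\geq L_0$, the right side is at most $(\eta_i/10)^2$ and the factor in Lemma \ref{lem:red} is at most $1/2$. Then $|\tilde\eta(\cS)-\eta(\cS)|\leq\eta_i/10$ for every $\cS\subset\tau_i$. In particular $\eta(\cM_i)\geq(\frac9{20}-\frac1{10})\eta_i\geq\eta_i/3$, so that
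\begin{equation}\label{eq:contr}
\eta_{i+1}^2\leq\eta_i^2-\tfrac12\eta(\cM_i)^2\leq\tfrac{17}{18}\eta_i^2.
\end{equation}

Let $\cS$ consist of the $M$ cells of $\tau_i$ with the largest values of $\eta$, or of all the cells if there are fewer. By Lemma \ref{lem:count}, $\eta(\tau_i\setminus\cS)\leq CM^{-s}$, which is at most $\eta_i/4$ for some $M\leq C\eta_i^{-1/s}$. For this $M$,
$$
\tilde\eta(\cS)\geq(\tfrac34-\tfrac1{10})\eta_i\geq\tfrac12\cdot\tfrac{11}{10}\eta_i\geq\tfrac12\tilde\eta(\tau_i).
$$
By minimality, $\#\cM_i\leq C\eta_i^{-1/s}$. Together with \eqref{eq:contr} this gives
$$
\#\tau_i\leq\#\cQ_0+C\sum_{l<i}\#\cM_l\leq C\eta_i^{-1/s},\qquad\mbox{that is,}\qquad\eta_i\leq C(\#\tau_i)^{-s}.
$$

Since $\eta_i^2\geq\sum_{T\in\tau_i}\omega(B_T)^2\geq1/\#\tau_i$, we have $\#\tau_i\to\infty$, and so $h_{\hat\tau_i}\to0$. Clearly $\#\tau_i\leq N_i\leq2\#\tau_i$ and $\#\tau_{i+1}\leq C\#\tau_i$. Proposition \ref{prop:app} now gives
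$$
e_{\hat\tau_i}(\phi)\leq e_{\tau_i}(\phi)\leq CN_i^{\eps/2-s(1-\eps)}\|\ui\|_{L^2(W)}.
$$
If $n=2$, take $\eps=0$. If $n\geq3$, use this bound with $s$ replaced by some $s'\in(s,s_*)$ and with $\eps$ small. The theorem follows from \eqref{eq:qo}, with $u'=\Phi(x,\cdot)$ and $u'(y)=\re^{-\ri k\xi\cdot y}$.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

Throughout this section Assumption \ref{ass:B} holds. We bound $E_N(\phi)$ from below. The bounds therefore apply to every cell mesh, including meshes tailored to the particular incident field.

\subsection{Inverse estimates}

Where the sets $\Gamma_j$ overlap, a basis function of one dimension can be nearly cancelled by much finer basis functions of another. The next two lemmas show that this cannot happen within one level, and that it can be prevented in general at a bounded cost.

\begin{lemma}\label{lem:loc}
Let $K_0:=2J+1$. If $\psi=\sum_{Q\in\cQ_m}c_Q\mu_Q$, then $|c_Q|\leq C\|\psi\|_{K_0B_Q}$ for each $Q\in\cQ_m$.
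\end{lemma}
\begin{proof}
Let $Q\in\cQ_m^j$ and $\ell=2^{-m}$. For $i<j$, the points of $B_Q$ within distance $\delta\ell$ of $\Gamma_i$ are covered by $C\delta^{-d_i}$ balls of radius $2\delta\ell$. They therefore have $\mu_j$-measure at most $C\delta^{d_j-d_i}\ell^{d_j}$. Hence, for a fixed small $\delta$, there is a ball $B\subset c_0B_Q$ of radius $\delta\ell$, centred on $\Gamma_j$, that misses every $\Gamma_i$ with $i<j$.

Let $g$ be the conical function of height one on $B$. Then $\int g\rd\mu_Q\geq c$. By \eqref{eq:cell}, any other $Q'\in\cQ_m$ with $\int g\rd\mu_{Q'}\neq0$ belongs to some $\cQ_m^i$ with $i>j$. There are boundedly many such cells, they satisfy $|x_{Q'}-x_Q|\leq2\ell$, and $|c_Q|\leq C\|\psi\|_{B_Q}+C\sum_{Q'}|c_{Q'}|$. Downward induction on $j$ gives $|c_Q|\leq C\|\psi\|_{(1+2(J-j))B_Q}$.
\end{proof}

\begin{lemma}\label{lem:inv}
Every cell mesh $\tau$ is refined by a cell mesh $\tau^+$ with $\#\tau^+\leq C\#\tau$ such that
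$$
\sum_{T\in\tau^+}\ell_T^{2-n}|c_T|^2\leq C\|\psi\|^2\qquad\mbox{whenever }\psi=\sum_{T\in\tau^+}c_T\mu_T.
$$
\end{lemma}
\begin{proof}
Let $\cT$ be the set of cells that were refined in forming $\tau$. For $Q\in\cT$, \eqref{eq:muQ} gives $1\leq C\sum_T(\ell_T/\ell_Q)^d$, where $T$ runs over the descendants of $Q$ in $\tau$. Summing over $Q$ gives $\#\cT\leq C\#\tau$.

Let $\cT^+$ be the set of cells $Q$ for which some $Q'\in\cT$ of the same level has $|x_Q-x_{Q'}|\leq(2K_0+4)\ell_Q$. Then $\#\cT^+\leq C\#\cT$. Passing from $Q'$ to its parent, we see that
\begin{equation}\label{eq:grade}
Q\in\cT^+\cap\cQ_{m+1},\quad T\in\cQ_m,\quad|x_T-x_Q|\leq(K_0+1)\ell_T\quad\Longrightarrow\quad T\in\cT^+.
\end{equation}
In particular $\cT^+$ contains the ancestors of its members. Let $\tau^+$ be the mesh obtained by refining exactly the cells of $\cT^+$.

Let $T\in\tau^+$ have level $m$. By \eqref{eq:grade}, no cell of $\tau^+$ of level greater than $m+1$ has positive measure in $K_0B_T$. Thus $\psi$ agrees on $K_0B_T$ with an element of $V_{\cQ_{m+1}}$. Lemma \ref{lem:loc}, applied to a child of $T$, gives $|c_T|\leq C\|\psi\|_{K_0B_T}$. Now apply Lemma \ref{lem:pack}.
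\end{proof}

Fix a smooth radial function $\varrho$ with integral one that is positive in the open unit ball and zero elsewhere, and put $\varrho_\ell:=\ell^{-n}\varrho(\cdot/\ell)$. For $\psi$ supported in $\Gamma$, $\ell=2^{-m}\leq1$ and $0\leq s\leq1/2$, define
$$
[\psi]_{s,\ell}:=\ell^{1-ns}\|\varrho_\ell*\psi\|_{L^{q(s)}(\R^n)}.
$$
For a positive measure $\nu$ we have $[\nu]_{s,\ell}^q\asymp\sum_{I\in\cD_m}(\ell^{1-n/2}\nu(I))^q$, so that $[\omega]_{s,\ell}^q\asymp S_m(s)$. Plancherel's theorem and H\"older's inequality give, for $r<s$,
\begin{equation}\label{eq:norms}
[\psi]_{0,\ell}\leq C\|\psi\|,\qquad[\psi]_{s,\ell}\leq C\ell^{-n(s-r)}[\psi]_{r,\ell},\qquad[\psi]_{r,\ell}\leq[\psi]_{0,\ell}^{1-r/s}[\psi]_{s,\ell}^{r/s}.
\end{equation}

\begin{proposition}\label{prop:inv}
Let $0<s\leq1/2$, and let $\phi\in H^{-1}_\Gamma$ be a complex measure with $\sum_i2^{is}E_{2^i}(\phi)<\infty$.
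\begin{enumerate}
\item[(a)] If $n=2$ and $s=1/2$, then $\phi\ll\mu$.
\item[(b)] If $s\neq\varsigma(d_j)$ for all $j$, and $\phi\perp\mu_j$ whenever $\varsigma(d_j)<s$, then $\sup_\ell[\phi]_{s,\ell}<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call an index $j$, and the cells of $X_j$, {\em low} if $\varsigma(d_j)\leq s$, and {\em high} otherwise. Let $\tau$ be a cell mesh with at most $N$ elements, and let $\psi\in V_\tau$. Expand $\psi=\sum_{T\in\tau^+}c_T\mu_T$, and split this sum as $\psi^\lo+\psi^\hi$. We claim that
\begin{equation}\label{eq:bern}
|\psi^\lo|(\Gamma)+\sup_\ell[\psi^\hi]_{s,\ell}\leq CN^s\|\psi\|.
\end{equation}

Put $\beta_T:=\ell_T^{1-n/2}|c_T|$. By Lemma \ref{lem:inv}, $\|\beta\|_{\ell^2}\leq C\|\psi\|$, and so $\|\beta\|_{\ell^q}\leq CN^s\|\psi\|$. The cells of $\tau^+$ in $X_j$ satisfy $\sum\ell_T^{d_j}\leq C$. Summing over these cells and using H\"older's inequality,
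$$
\sum|c_T|\leq\|\beta\|_{\ell^2}\Big(\sum\ell_T^{n-2}\Big)^{1/2}\leq CN^{\varsigma(d_j)}\|\psi\|.
$$
This bounds the first term in \eqref{eq:bern}.

For the second term, let $r\in\{0,s\}$ and $p=q(r)$. Since $\varrho_\ell*\mu_j\leq C\ell^{d_j-n}$, H\"older's inequality gives $\|\varrho_\ell*(f\mu_j)\|_{L^p}\leq C\ell^{(d_j-n)(1/2-r)}\|f\|_{L^p(\mu_j)}$. As $\mu(T)\asymp\ell_T^{d_j}$, it follows that, for any set $\cS$ of cells of $\tau^+$ in $X_j$,
\begin{equation}\label{eq:comp}
\Big[\sum_{T\in\cS}c_T\mu_T\Big]_{r,\ell}^p\leq C\sum_{T\in\cS}\Big(\beta_T\,(\ell/\ell_T)^{d_j(\varsigma(d_j)-r)}\Big)^p.
\end{equation}
Let the subscripts $\geq$ and $<$ denote the parts of an expansion with $\ell_T\geq\ell$ and $\ell_T<\ell$. Then
$$
\psi^\hi=\psi^\hi_\geq-\psi^\lo_<+\psi_<.
$$
For the first two terms, the factors multiplying $\beta_T$ in \eqref{eq:comp}, with $r=s$, are at most one. So $[\psi^\hi_\geq]_{s,\ell}+[\psi^\lo_<]_{s,\ell}\leq CN^s\|\psi\|$. The support of $\varrho_\ell*\psi_<$ has Lebesgue measure at most $CN\ell^n$. Hence H\"older's inequality, \eqref{eq:norms}, and \eqref{eq:comp} with $r=0$ give
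$$
[\psi_<]_{s,\ell}\leq CN^s[\psi_<]_{0,\ell}\leq CN^s\big([\psi]_{0,\ell}+[\psi_\geq]_{0,\ell}\big)\leq CN^s\|\psi\|.
$$
This proves \eqref{eq:bern}.

The common refinement of two cell meshes has no more elements than the two together. Telescoping near-best approximations, we can therefore write $\phi=\sum_i\psi_i$, where $\psi_i$ is piecewise constant on a cell mesh with at most $C2^i$ elements and $\sum_i2^{is}\|\psi_i\|<\infty$. By \eqref{eq:bern}, the series $\phi^\lo:=\sum_i\psi_i^\lo$ converges in total variation, to a measure that is absolutely continuous with respect to the sum of the low $\mu_j$. Also by \eqref{eq:bern}, the measure $\phi^\hi:=\phi-\phi^\lo=\sum_i\psi_i^\hi$ satisfies $\sup_\ell[\phi^\hi]_{s,\ell}<\infty$. In case (a) every index is low, so $\phi=\phi^\lo\ll\mu$.

In case (b) it remains to show that $\phi^\lo=0$, and we may assume that some index is low. Let $F$ be the union of the low $\Gamma_j$, let $\delta$ be the largest of their dimensions, and let $F_\ell$ be the $\ell$-neighbourhood of $F$, so that $|F_\ell|\leq C\ell^{n-\delta}$. For bounded continuous $g$, the functions $\varrho_\ell*(g\mathbf 1_{F_\ell})$ converge boundedly and everywhere to $g\mathbf 1_F$. Therefore
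$$
\Big|\int_Fg\rd\phi^\hi\Big|\leq C\limsup_{\ell\to0}|F_\ell|^{1/2-s}\ell^{ns-1}\leq C\limsup_{\ell\to0}\ell^{\delta(s-\varsigma(\delta))}=0.
$$
Thus $\phi^\lo=\phi|_F$. This measure is singular with respect to every low $\mu_j$, so it vanishes.
\end{proof}

\subsection{Components of dimension greater than $n-1$}\label{sec:rigid}

We next show that harmonic measure cannot be close, at any scale where it is doubling, to a measure of dimension greater than $n-1$ (cf.~\cite[\S4]{Azz}).

\begin{lemma}\label{lem:rigid}
Given $d'>n-1$ and $K\geq1$, there is $\delta>0$ with the following property. Suppose that $x\in\Gamma$, $0<\rho\leq1$, $\lambda>0$, and $\psi$ is a complex measure, with
$$
\lambda/K\leq\omega(B_\rho(x))\leq\omega(B_{8\rho}(x))\leq\lambda,\qquad|\psi|(B_t(y))\leq K\lambda(t/\rho)^{d'}\quad(y\in\R^n,\ t\leq\rho).
$$
Then $\|\omega-\psi\|_{B_{4\rho}(x)}\geq\delta\lambda$.
\end{lemma}
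\begin{proof}
Otherwise there are data $x_i,\rho_i,\lambda_i,\psi_i$ for which $\lambda_i^{-1}\|\omega-\psi_i\|_{B_{4\rho_i}(x_i)}\to0$. On the open ball $B$ of radius $4$ about the origin, put $v_i(y):=\rho_i^{n-2}\lambda_i^{-1}v(x_i+\rho_iy)$ and $\nu_i:=\Delta v_i$. Then $\nu_i(B)\leq1$ and $\nu_i(B_1(0))\geq1/K$. By \eqref{eq:hm}, the $v_i$ are uniformly bounded, and $v_i(y)\leq C|y-z|^\alpha$ for $y\in B$ and $z\in B\cap\supp\nu_i$.

Along a subsequence, $v_i\to v_\infty\geq0$ weak-$*$ in $L^\infty(B)$ and $\nu_i\to\nu=\Delta v_\infty$ vaguely in $B$, with $\nu(B_1(0))\geq1/K$. The rescaled $\psi_i$ have the same limit, so $\nu(B\cap B_t(y))\leq Ct^{d'}$. Since $d'>n-1$, the potential of $\nu$ is $C^1$, and hence $v_\infty\in C^1(B)$. Each point of $\supp\nu$ is a limit of points of $\supp\nu_i$, so $v_\infty=0$ on $\supp\nu$.

Take $z\in\supp\nu\cap B_1(0)$. As $v_\infty$ does not vanish identically near $z$, there is $y$ with $|y-z|<1$ and $v_\infty(y)>0$. In the largest open ball about $y$ in which $v_\infty$ is positive, it is harmonic. At a point of the boundary of this ball where $v_\infty$ vanishes, Hopf's lemma gives $\nabla v_\infty\neq0$. This is impossible at a minimum of a $C^1$ function.
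\end{proof}

The following consequence is known for $n=2$ \cite{JW}, and for a single $d$-set \cite{Azz}.

\begin{corollary}\label{cor:sing}
If $d_j>n-1$, then $\omega\perp\mu_j$.
\end{corollary}
\begin{proof}
If not, the differentiation theorem for Radon measures gives $x\in\Gamma_j$ and $a>0$ with $|\omega-a\mu_j|(B_r(x))=o(r^{d_j})$ as $r\to0$. For small $\rho$ this contradicts Lemma \ref{lem:rigid}, with $\psi=a\mu_j$ and $\lambda=\omega(B_{8\rho}(x))$.
\end{proof}

\subsection{The case $n=2$}

\begin{theorem}\label{thm:low2}
Let $n=2$, let Assumption \ref{ass:B} hold, and let $\phi\neq0$ be the density of an incident field.
\begin{enumerate}
\item[(a)] If $\omega\perp\mu$, then $\sum_NN^{-1/2}E_N(\phi)=\infty$. In particular $E_N(\phi)$ is not $O(N^{-s})$ for any $s>1/2$.
\item[(b)] If $\supp\phi$ is not contained in $\Gamma':=\bigcup_{d_j\leq1}\Gamma_j$, for instance if every $d_j>1$, then
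$$
cN^{-1/2}\leq E_N(\phi)\leq CN^{-1/2},\qquad N\in\N,
$$
with constants that depend on $\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:dom}, $\phi=f\omega$ for some $f\in L^1(\omega)$. Since $E_N$ is non-increasing in $N$, (a) follows from Proposition \ref{prop:inv}(a). The upper bound in (b) is part of Theorem \ref{thm:upper}, and it suffices to prove the lower bound for large $N$.

By the differentiation theorem and Egorov's theorem, there are $a>0$ and a Borel set $Y\subset\supp\omega$ with $\omega(Y)>0$ such that $a<|f|<1/a$ and $\dist(\cdot,\Gamma')>a$ on $Y$, and
\begin{equation}\label{eq:leb}
\frac1{\omega(B_r(y))}\int_{B_r(y)}|f-f(y)|\rd\omega\to0\quad\mbox{as }r\to0,\mbox{ uniformly for }y\in Y.
\end{equation}

We first find many disjoint balls to which Lemma \ref{lem:rigid} applies. Fix a negative power $\kappa$ of two with $(K_0+5)\kappa\leq1/2$. For small $\lambda>0$ and $y\in Y$, let $m(y)$ be the largest $m$ with $\omega(B_{2^{-m}}(y))>\lambda$, and put $R(y):=2^{-m(y)-1}$ and $\rho(y):=\kappa R(y)$. Then $\omega(B_{R(y)}(y))\leq\lambda$. Since $\supp\omega$ is compact, $R(y)\to0$ uniformly as $\lambda\to0$.

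Call $y$ {\em thin} if $\omega(B_{\rho(y)}(y))<\lambda/K$. Each $y\in Y$ lies within $2^{-m(y)}$ of a square $I\in\cD_{m(y)}$ with $\omega(I)>\lambda/9$. By \eqref{eq:count}, there are at most $C/\lambda$ such squares in all levels together. The thin points associated with one square are covered by boundedly many balls $B_{\rho(y)}(y)$ with $y$ thin. So the thin points have harmonic measure at most $C/K$, and we fix $K$ to make this at most $\omega(Y)/2$.

By Besicovitch's covering theorem there are disjoint balls $B_{R(y)}(y)$, centred at points of $Y$ that are not thin, whose total harmonic measure is at least some $\gamma>0$ independent of $\lambda$. Taking $\lambda:=\gamma/(2N)$, we obtain at least $2N$ such balls.

Now let $\tau$ be a cell mesh with at most $N$ elements, and let $\psi\in V_\tau$. At least $N$ of the balls contain no element of $\tau$. Let $B=B_R(y)$ be one of these, let $\rho=\kappa R$, and suppose that $\|\phi-\psi\|_B\leq\epsilon\lambda$, where $\epsilon\leq1$. Then $\|\psi\|_B\leq C\lambda$, by \eqref{eq:leb}. Every $T\in\tau$ that meets $\frac12B$ has $\ell_T\geq R/4\geq\rho$, so $\psi$ agrees on $\frac12B$ with a combination $\sum c_Q\mu_Q$ of cells with $\ell_Q=\rho$. If such a cell meets $B_{4\rho}(y)$, then $K_0B_Q\subset\frac12B$, and so $|c_Q|\leq C\lambda$ by Lemma \ref{lem:loc}.

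For large $N$, these cells belong to components of dimension at least $d':=\min\{d_j:d_j>1\}$. Thus $\psi':=f(y)^{-1}\psi|_{B_{4\rho}(y)}$ satisfies the hypotheses of Lemma \ref{lem:rigid}, with constants independent of $\epsilon$ and $N$. On the other hand, \eqref{eq:leb} gives
$$
\|\omega-\psi'\|_{B_{4\rho}(y)}\leq C(\epsilon+o(1))\lambda\qquad\mbox{as }N\to\infty.
$$
For a fixed small $\epsilon$ and large $N$ this contradicts the lemma. Hence $\|\phi-\psi\|_B>\epsilon\lambda$ for $N$ disjoint balls, and Lemma \ref{lem:pack} gives $\|\phi-\psi\|^2\geq cN\lambda^2\geq c/N$.
\end{proof}

For example, let $\Gamma=O$ be the solid Koch snowflake, and let $\mu$ be the sum of area measure on $O$ and Hausdorff measure on $\partial O$, as in \cite[Ex.~4.14]{CW}. This case is not covered by \cite[Thm.~4.17]{CW}. For every $k>0$ and every plane wave, the best error in the density with $N$ cells is of exact order $N^{-1/2}$. By \eqref{eq:ff}, the best uniform far-field error of the Galerkin method on cell meshes with $h_\tau\leq h_0$ is of exact order $N^{-1}$. Algorithm \ref{alg} attains both.

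\subsection{The case $n\geq3$}

Let $\phi_\theta$ denote the density of the plane wave $\re^{\ri k\theta\cdot x}$.

\begin{theorem}\label{thm:low3}
Let $n\geq3$ and let Assumption \ref{ass:B} hold. Suppose that $\omega\perp\mu_j$ for each $j$ such that $d_j\leq n-1$ and $\varsigma(d_j)\leq s_*$. Then, for almost every $\theta\in\Sp$,
$$
\sup\{s:E_N(\phi_\theta)=O(N^{-s})\}=s_*.
$$
\end{theorem}
\begin{proof}
The supremum is at least $s_*$, by Theorem \ref{thm:upper}. Let $s\in(s_*,1/2)$ be so close to $s_*$ that $(s_*,s]$ contains no $\varsigma(d_j)$. By the hypothesis, Corollary \ref{cor:sing} and Proposition \ref{prop:dom}, we have $\phi_\theta\perp\mu_j$ whenever $\varsigma(d_j)<s$. So, if the supremum exceeds $s$, Proposition \ref{prop:inv}(b) gives $\sup_\ell[\phi_\theta]_{s,\ell}<\infty$. Taking countable unions, we see that it is enough to prove that each of the closed sets
$$
Z:=\{\theta\in\Sp:\sup\nolimits_\ell[\phi_\theta]_{s,\ell}\leq M\}
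$$
has measure zero. Suppose that some $Z$ has positive measure.

For a dyadic cube $I$ of side $\ell$, Proposition \ref{prop:dom}(a) gives $\ell^{1-n/2}\omega_k(I)\leq C_\eps(\ell^{1-n/2}\omega(CI))^{1-\eps}$, where $CI$ is a fixed dilate of $I$. Hence $\sup_\ell[\omega_k]_{r,\ell}<\infty$ for every $r<s_*$. With \eqref{eq:hm}, the same proposition gives $\ell^{2-n}\omega_k(I)\leq C\ell^{\alpha/2}$, so that $[\omega_k]_{0,\ell}\leq C\ell^{\alpha/4}$. Thus \eqref{eq:norms} and Proposition \ref{prop:dom}(b) show that, for some $\delta>0$ and every $\eps>0$,
\begin{equation}\label{eq:two}
[\omega_k]_{s_*,\ell}\leq C_\eps\ell^{-\eps},\qquad\mbox{and}\qquad[\phi_\theta]_{s_*,\ell}\leq C\ell^\delta\quad\mbox{for }\theta\in Z.
\end{equation}

We now extend the second bound to every direction $\theta_0\in\Sp$. By integration in polar coordinates, there is a unit vector $\theta_1\perp\theta_0$ such that, with $\theta(z):=\theta_0\cos z+\theta_1\sin z$, the compact set $Z':=\{z\in[-\pi,\pi]:\theta(z)\in Z\}$ has positive length. For every complex $z$, the function $\re^{\ri k\theta(z)\cdot x}$ is an incident field, and its density depends holomorphically on $z$. So $F_\ell(z):=\log[\phi_{\theta(z)}]_{s_*,\ell}$ is subharmonic. By \eqref{eq:two} and Proposition \ref{prop:dom}(b),
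$$
F_\ell\leq C_\eps+\eps\log(1/\ell)\quad\mbox{for }|z|\leq4,\qquad F_\ell\leq C-\delta\log(1/\ell)\quad\mbox{on }Z'.
$$
As $Z'$ is not polar, it has positive harmonic measure at $0$ in $\{|z|<4\}\setminus Z'$, unless $0\in Z'$. In either case, the two-constants theorem with small $\eps$ gives $[\phi_{\theta_0}]_{s_*,\ell}\leq C\ell^{\delta_0}$, where $C$ and $\delta_0>0$ depend on $\theta_0$.

Applying this to the finitely many plane waves in Proposition \ref{prop:dom}(c), we obtain $[\omega]_{s_*,\ell}\leq C\ell^{\delta_1}$ for some $\delta_1>0$. By \eqref{eq:norms}, $\sum_mS_m(r)<\infty$ for some $r>s_*$. This contradicts the definition of $s_*$.
\end{proof}

By \eqref{eq:ff}, the far-field exponent $2s_*$ is then optimal too. In view of the planar result, one might hope for a rate that depends only on the dimensions. The next proposition shows that there is none.

\begin{proposition}\label{prop:ex}
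Let $n\geq3$, $n-2<d<n$ and $0<s_0<\varsigma(d)$. There is a compact $d$-set $O=\Gamma$ with connected complement for which $s_*<s_0$. Thus, with $\mu=\cH^d|_\Gamma$, the error $E_N(\phi_\theta)$ fails to be $O(N^{-s_0})$ for almost every $\theta$.
\end{proposition}
\begin{proof}
Choose $\delta\in(n-2,d)$ and $\epsilon>0$ with $\varsigma(\delta)+\epsilon/\delta<s_0$. Let $F$ and $F'\subset B_1(0)$ be products of Cantor sets that are, respectively, a $\delta$-set and a $d$-set. As $F$ is porous, there is $c_1\in(0,1/4)$ such that each ball $B_{\ell/2}(x)$, with $x\in F$ and $\ell\leq1$, contains a point $y(x,\ell)$ at distance at least $2c_1\ell$ from $F$. Put $\ell_i:=2^{-pi}$, where $p\in\N$ and $2^{1-p}<c_1$, and let $0<\kappa<c_1$.

For each $i\geq0$, and each $x$ in a maximal $\ell_i$-separated subset of $F$, add to $F$ the copy $y(x,\ell_i)+\kappa\ell_iF'$. Let $O$ be the resulting compact set. It is a countable union of totally disconnected compact sets, so it has topological dimension zero and its complement is connected.

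The copies of generation $i$ lie at distances between $c_1\ell_i$ and $\ell_i$ from $F$. A ball of radius $r$ therefore meets boundedly many copies with $\ell_i>r$, and at most $C(r/\ell_i)^\delta$ copies of each generation with $\ell_i\leq r$. Since $\delta<d$, its intersection with $O$ has $\cH^d$-measure at most $Cr^d$. Conversely, if a ball of radius $r\leq1$ is centred on $O$, then either it is centred on a copy with $\ell_i\geq r/4$, or it contains a copy with $\ell_i\asymp r$. So $O$ is a $d$-set, with constants that depend on $\kappa$.

At points $x\in F$ we may use $\cH^\delta|_F$ in place of $\mu_j$ in the proof of \eqref{eq:PJ}, and then the constant there is independent of $\kappa$. With $y=y(x,\ell_i)$, \eqref{eq:Jen} and \eqref{eq:PJ} give
$$
\omega(B_{\kappa\ell_i}(y))\leq C(\kappa\ell_i)^{n-2}\sup_{B_{\ell_i}(x)}v\leq C\kappa^{n-2}\omega(B_{2\ell_i}(x)).
$$
Let $a_i$ be the harmonic measure of the union $O_i$ of $F$ with all copies of generation at least $i$, so that $a_0=1$. The balls $B_{2\ell_i}(x)$ have bounded overlap and miss the earlier generations. Hence $a_i-a_{i+1}\leq C\kappa^{n-2}a_i$, and for small $\kappa$ we get $a_i\geq\ell_i^\epsilon$. Since $O_i$ is covered by $C\ell_i^{-\delta}$ dyadic cubes of side $\ell_i$, \eqref{eq:Slow} gives $s_*\leq\varsigma(\delta)+\epsilon/\delta<s_0$. As $s_*<\varsigma(d)$, the singularity hypothesis of Theorem \ref{thm:low3} is vacuous, and the last claim follows.
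\end{proof}

\begin{remark}[The hypotheses of the lower bounds]
The singularity hypothesis cannot simply be dropped. On a sphere the density is smooth and piecewise constants give the error $O(N^{-3/(2n-2)})$, whereas $s_*=1/(2n-2)$. For $d<n-1$, singularity is known in some cases, for example for $d$-sets in a line in $\R^2$ with $1/2\leq d<1$ \cite{Tol}, but it can fail \cite{DJJ}.

Some restriction on the shapes of the elements is also necessary. Since $\mu$ has no atoms, any bounded function is a weak limit in $L^2(\mu)$ of functions whose values are the three vertices of a fixed triangle in $\C$. The map $f\mapsto f\mu$ is compact by \eqref{eq:proj}. So meshes of just three unrestricted measurable elements approximate $\phi$ arbitrarily well.
\end{remark}

\begin{remark}[Higher polynomial degree]
If every $d_j>n-1$, then Theorems \ref{thm:low2} and \ref{thm:low3} remain true when $V_\tau$ consists of the sums $\sum_TP_T\mu_T$, with polynomials $P_T$ of any fixed degree. To see this, read $|c_T|$ as $\max_{B_T}|P_T|$. In Lemma \ref{lem:loc}, test with $g\overline{P_Q}/|c_Q|$ and use the bound $\int g|P_Q|^2\rd\mu_Q\geq c|c_Q|^2$. This bound follows by rescaling and compactness, because a non-zero measure with growth $r^{d_j}$ cannot be carried by the zero set of a non-zero polynomial. In Lemma \ref{lem:inv}, use that the maxima of a polynomial over the balls of a cell and of its child are comparable. The remaining arguments need only the bound $|P_T|\leq|c_T|$ on $T$.
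\end{remark}

\appendix
\section{Appendix}

We prove here the three auxiliary lemmas used above, all by standard arguments. We write $z_B$ for the Lebesgue mean of $z$ over a ball $B$.

\begin{lemma}\label{lem:poi}
Let $\beta>n-2$ and $\max(1,n-\beta)<p<2$. Let $B$ be a ball of radius $\ell$, and let $\nu$ be a positive measure on $B$ with $\nu(B_t(y))\leq M(t/\ell)^\beta$ for all $y$ and $t$. Then, for smooth $z$,
$$
\int|z-z_B|\rd\nu\leq CM\ell\Big(\frac1{|B|}\int_B|\nabla z|^p\Big)^{1/p},\qquad\int|z-z_B|^2\rd\nu\leq CM\ell^{2-n}\int_B|\nabla z|^2.
$$
\end{lemma}
\begin{proof}
By scaling we may take $\ell=M=1$. For $x\in B$ we have $|z(x)-z_B|\leq C\int_B|x-y|^{1-n}|\nabla z(y)|\rd y$. For $y\in B$ we have $\int|x-y|^{1-n}\rd\nu(x)\leq C\int_0^4t^{-n}\nu(B_t(y))\rd t$. The function $y\mapsto\nu(B_t(y))$ is at most $t^\beta$ and has integral at most $Ct^n$, so its $L^{p'}$ norm is at most $Ct^{\beta/p+n/p'}$. The first inequality now follows from the inequalities of H\"older and Minkowski, since $\int_0^4t^{(\beta-n)/p}\rd t<\infty$.

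For the second, take $0<\delta<\beta+2-n$. The Cauchy--Schwarz inequality gives $|z(x)-z_B|^2\leq C\int_B|x-y|^{2-n-\delta}|\nabla z(y)|^2\rd y$, and $\int|x-y|^{2-n-\delta}\rd\nu(x)\leq C$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $1\leq p<2$ and $K\geq1$. Let $B_i$ be balls of radii $\ell_i\leq K$ such that the balls $K^{-1}B_i$ have overlap at most $K$. Then, for $F\in L^2(\R^n)$ and measures $\psi\in H^{-1}(\R^n)$,
$$
\sum_i\ell_i^n\Big(\frac1{|B_i|}\int_{B_i}|F|^p\Big)^{2/p}\leq C\|F\|_{L^2}^2,\qquad\sum_i\ell_i^{2-n}\|\psi\|_{B_i}^2\leq C\|\psi\|^2.
$$
\end{lemma}
\begin{proof}
Let $F^*$ be the uncentred maximal function of $|F|^p$. The $i$th term of the first sum is at most $C\int_{K^{-1}B_i}(F^*)^{2/p}$, and the maximal operator is bounded on $L^{2/p}$. For the second inequality, write $\psi=F_0+\mathrm{div}\,F_1$ with $\|F_0\|_{L^2}^2+\|F_1\|_{L^2}^2=\|\psi\|^2$. Then $\|\psi\|_{B_i}\leq C\ell_i^{-1}\int_{B_i}(|F_0|+|F_1|)$, and the first inequality applies with $p=1$.
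\end{proof}

The last lemma verifies \cite[Assumption 3.4]{CW} for our measures. For finite unions of $d$-sets, and for measures with $\mu(B_r(x))\asymp r^{d(x)}$, it is due to Hinz, Chandler-Wilde and Hewett \cite{Hinz}.

\begin{lemma}\label{lem:qe}
Under Assumption \ref{ass:A}, a quasi-continuous $z\in H^1(\R^n)$ that vanishes $\mu$-a.e.\ vanishes q.e.\ on $\Gamma$.
\end{lemma}
\begin{proof}
For $x\in\Gamma_j$, apply Lemma \ref{lem:poi} to the normalised restriction of $\mu_j$ to $B_r(x)$. By continuity of the trace, the lemma extends to $z\in H^1(\R^n)$ for this measure. We obtain $|z_{B_r(x)}|^2\leq Cr^{2-n}\int_{B_r(x)}|\nabla z|^2$. As $r\to0$, the right side tends to zero for every $x$ if $n=2$. If $n\geq3$ it does so outside an $\cH^{n-2}$-null set, and such a set has zero capacity \cite[\S\S2.4, 4.7]{EG}. Since $z_{B_r(x)}\to z(x)$ q.e., the result follows.
\end{proof}

\end{document}
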